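\documentclass[11pt, leqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}

\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\Qf}{\mathfrak{Q}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\Uf}{\mathfrak{U}}
\newcommand{\Wf}{\mathfrak{W}}
\newcommand{\Xf}{\mathfrak{X}}
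\newcommand{\Db}{\mathbb{D}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\RG}{\mathbb{R}\underline{\Gamma}^\dag}
\newcommand{\RHom}{\mathbb{R}\mathcal{H}om}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spf}{\mathrm{Spf}\,}
\newcommand{\uj}{{\underline{j}}}
\newcommand{\ua}{{\underline{a}}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title{A Short Proof of the Overholonomicity of\\
Overconvergent $F$-isocrystals over Laurent Series Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short derivation, from semistable reduction, of Liu's theorem that overconvergent $F$-isocrystals on schemes of finite type over $k[[t]]$ are overholonomic after any base change. An identity between integer-valued polynomials takes the place of the comparison between log rigid cohomology and rigid cohomology.
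\end{abstract}
\tableofcontents

\section{Introduction}
Fix a complete discrete valuation ring $\V$ whose fraction field $K$ has characteristic zero and whose residue field $k$ is perfect of characteristic $p>0$.

Overconvergent $F$-isocrystals are the local systems of $p$-adic cohomology. Berthelot's arithmetic $\D$-modules \cite{Ber96} form a larger category, in which one can take direct images. To use the two together, one needs the $\D$-module attached to an $F$-isocrystal to be overholonomic: it should be coherent, and should stay coherent under any succession of smooth pullbacks, localizations and duals. For varieties over $k$ this is a theorem of Caro and Tsuzuki \cite{CT12}. Over $k((t))$, isocrystals were introduced by Lazda and P\'al \cite{LP16} and arithmetic $\D$-modules by Caro \cite{Car21}. Liu \cite{Liu26b} recently proved overholonomicity in this setting and deduced a six functor formalism containing the $F$-isocrystals.

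Both proofs start from a semistable reduction theorem (\cite{Ked11}, \cite{Liu26a}), and much work remains after that. One compares relative log rigid cohomology with rigid cohomology, using the structure of connections on polyannuli. One restates the comparison for logarithmic arithmetic $\D$-modules and applies it to \'etale-local retractions onto the boundary. Finally one proves three statements simultaneously, by induction on two indices. This paper gives a direct argument for everything that comes after semistable reduction.

\subsection*{Main Results}
We reprove \cite[Theorem 6.1.2]{Liu26b}, with the same hypotheses and conclusion.

\begin{maintheorem}[Theorem \ref{thm:main}]
Let $\Pf$ be a formal scheme of finite type over $\V[[t]]$ which locally has finite $p$-bases over $\V$. Let $X,Z$ be closed in its special fiber, with $Y=X-Z$ locally having finite $p$-bases over $k$. If an overconvergent isocrystal $E$ on $(Y,X)/K$ admits a Frobenius structure, then $\spe_{X\hookrightarrow\Pf,Z,+}(E)$ is overholonomic after any base change.
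\end{maintheorem}

The case $t=0$ contains the theorem of Caro and Tsuzuki on $F$-isocrystals. The proof has three steps.

\begin{enumerate}[(1)]
\item Let $L$ be a convergent log connection with nilpotent residues along $z=x_1\cdots x_s=0$. Lagrange interpolation at $0,1,\dots,n$ gives an explicit formula
\[ z^{-n-1}e=\sum_{\uj}\partial^{[\uj]}(z^{-1}e_\uj)\qquad(e,\,e_\uj\in L) \]
whose coefficients grow subexponentially in $n$. It follows that $L({}^\dag Z)$ comes from the algebraic $D$-module $L[1/z]$ by extension of scalars. Its coherence and its dual can then be read off from a Koszul complex.
\item To descend along an alteration of the support of an isocrystal, we extend it to an alteration of the ambient space. By the projection formula, only the constant coefficient then has to be split off. Singular supports and inseparable alterations need no separate treatment in this descent.
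\item Since coherence is known from the start, overholonomicity follows by a short induction on the number of duals.
\end{enumerate}

We use three external inputs, all of them also used in \cite{Liu26b}: Caro's general formalism (\ref{par:formalism}), de Jong's alterations (Theorem \ref{thm:dJ}) and semistable reduction (Theorem \ref{thm:ssr}). From \cite{Liu26b} we take only the functor $\spe_+$ that occurs in the statement, in the form recalled in \ref{par:sp}.

Several ideas here are not new. The reduction to log-extendable isocrystals and the statement of Theorem \ref{thm:comparison} come from \cite{CT12}; over $k[[t]]$ the latter corresponds to \cite[Proposition 5.1.6]{Liu26b}. For the trivial connection, step (1) is Berthelot's computation in \cite{Ber90}. Splitting off the constant coefficient along an alteration is also his idea; see \cite[\S11]{Car21}. Logarithmic Spencer complexes and their duals appear in \cite{EV86} and \cite{Car06}, and our use of stable classes and of potential unipotence is modeled on \cite{Car14}. The closest relative of step (1) is the work of Bitoun and Bode \cite{BB18}, continued by Bode and Wiersig \cite{BW26}. They bound the operators that create poles by means of $b$-functions, for the completed differential operators on a rigid space. There a bound with some exponential rate suffices, while $\D^\dag$ requires one for every rate $\rho>1$. Integer-valued polynomials in $x\partial$ are used in Kedlaya's study of unipotence \cite[\S3]{Ked07}. To our knowledge, the formula in (1), the use of the ambient alteration in (2) and the resulting proof are new.

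\subsection*{Structure of the paper}
In section 2, we fix definitions and state the formal properties that we quote.

In section 3, we prove the formula of step (1) and the comparison theorem.

In section 4, we carry out the descent of step (2).

In section 5, we prove overholonomicity, first in the log-extendable case and then for $F$-isocrystals.

\subsection*{Notations and conventions}
\begin{itemize}
\item $\pi$ is a uniformizer of $\V$, and $|p|=p^{-1}$. A Frobenius structure is taken with respect to any positive power of a fixed lift to $\V$ of a power of Frobenius.
\item Formal schemes are $p$-adic. The special fibers of $\Pf,\Qf,\dots$ are $P,Q,\dots$.
\item Isocrystals are $K$-valued (\cite{LP16}). Thus an isocrystal on a pair has a realization on each frame mapping to the pair, compatibly with all $\V$-morphisms of such frames.
\item $\D^\dag_\Pf$ stands for $\D^\dag_{\Pf/\V,\Qb}$. We put $\partial^{[\uj]}=\prod\partial_i^{j_i}/j_i!$ and $|\uj|=\sum j_i$.
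\item A polynomial $q\in\Qb[T]$ is integer-valued if $q(\Zb)\subseteq\Zb$. It is then a $\Zb$-linear combination of the $\binom{T}{c}$ with $c\le\deg q$.
\end{itemize}

\section{Arithmetic $\D$-modules and isocrystals}
In this section, we collect the definitions and the formal facts needed later.

\subsection{Charts}
\begin{definition}
A \emph{space} is a separated formal scheme $\Pf$ of finite type over $\V[[t]]$ which locally has a finite $p$-basis over $\V$, that is, a relatively perfect map to some $\wh{\mathbb{A}}^d_\V$. We write $\delta_P$ for the locally constant function $d$.

A \emph{chart} $(\Xf,Z)$ is an affine space with a $p$-basis $x_1,\dots,x_d$ and an integer $0\le s\le d$. We put $z=x_1\cdots x_s$ and $Z=V(z)\subseteq X$.

An \emph{snc pair} $(S,\Delta)$ is a regular separated scheme of finite type over $k[[t]]$ with a strict normal crossings divisor.
\end{definition}

\begin{para}\label{par:lift}
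A space is flat over $\V$, and its special fiber is regular. A regular system of parameters at a point of $P$ extends to a $p$-basis near that point \cite[Proposition 4.4]{Aba18}. Any lift of this $p$-basis is a $p$-basis of $\Pf$, and setting some of its members equal to zero defines a space again (see \cite[\S1]{Car21}). Hence, if $(S,\Delta)$ is an snc pair with $S$ closed in $P$, then locally on $\Pf$ it is the special fiber of a chart which is closed in $\Pf$.
\end{para}

\begin{theorem}[{\cite[Theorems 4.1 and 6.5]{dJ96}}]\label{thm:dJ}
Let $X$ be integral, separated and of finite type over $k[[t]]$, and let $X_1\subsetneq X$ be closed. There are an snc pair $(X',Z')$ and an alteration $X'\to X$ such that $X'$ is closed in some $\Pb^n_X$ and $Z'$ contains the preimage of $X_1$. If $t\neq0$ on $X$, one can take $X'$ strictly semistable over a finite extension $k'[[t']]$ of $k[[t]]$.
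\end{theorem}

\subsection{Overholonomic $\D$-modules}
\begin{para}\label{par:formalism}
For a space $\Pf$, let $\LD(\Pf)=\underrightarrow{LD}^b_{\Qb,\mathrm{qc}}(\wh\D^{(\bullet)}_{\Pf/\V})$, with its completed tensor product $\otimes$ and unit $\Oc_\Pf$. A morphism $f:\Qf\to\Pf$ gives functors $f^!$ and $f_+$, compatible with composition, and $f^!\Oc_\Pf=\Oc_\Qf[\delta_Q-\delta_P]$. We call $f$ \emph{projective} if it is a closed immersion followed by a projection $\wh\Pb^n_\Pf\to\Pf$. We quote the following from \cite{Car21}.
\begin{enumerate}
\item[(D1)] (\S\S5, 6.) The coherent objects form a thick subcategory of $\LD(\Pf)$, and coherence is a local property. The functor $\varinjlim$ identifies this subcategory with $D^b_{\mathrm{coh}}(\D^\dag_\Pf)$. If $\M$ is coherent over $\wh\D^{(\bullet)}_\Pf(T)$ for a divisor $T$ and $\varinjlim\M$ is coherent over $\D^\dag_\Pf$, then $\M$ is coherent.
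\item[(D2)] (\S12.) A locally closed subset $Y\subseteq P$ gives a functor $\RG_Y\simeq\RG_Y\Oc_\Pf\otimes(-)$, which is $({}^\dag T)$ if $Y$ is the complement of a divisor $T$. One has
\[ \RG_Y\RG_{Y'}\simeq\RG_{Y\cap Y'},\qquad f^!\RG_Y\simeq\RG_{f^{-1}Y}f^!,\qquad \RG_Yf_+\simeq f_+\RG_{f^{-1}Y}. \]
For $Y_0$ open in $Y$ there is an exact triangle $\RG_{Y-Y_0}\to\RG_Y\to\RG_{Y_0}\to$. For a closed immersion of spaces $\iota:\Sf\to\Pf$ one has $\iota_+\iota^!\simeq\RG_S$.
\item[(D3)] (10.7.2--10.7.4.) If $f$ is projective, then $f_+$ preserves coherence and commutes with the duality $\Db$ of coherent complexes. For coherent $\N$ and $\M$,
\[ \RHom_{\D^\dag_\Pf}(f_+\N,\M)\simeq\mathbb{R}f_*\RHom_{\D^\dag_\Qf}(\N,f^!\M). \]
\item[(D4)] (\S\S3, 7 and 10.6.11.) If $f$ is projective, then $f_+$ commutes with smooth pullback and with extension of $\V$. For all $\N$ and $\M$ one has $f_+(\N\otimes f^!\M)\simeq f_+\N\otimes\M[\delta_Q-\delta_P]$.
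\end{enumerate}
\end{para}

\begin{definition}
For a class $\Cs$ of coherent complexes, let $\Cs^\vee$ be the class of coherent $\M$ with $\Db\M\in\Cs$. Let $\Hs_{-1}$ be the class of all coherent complexes. Let $\Hs_{r+1}$ consist of those $\M\in\Hs_r$ such that
\[ ({}^\dag T)g^!\M\in\Hs_r^\vee \]
for all smooth $g:\Pf'\to\Pf$ and all divisors $T$ of $P'$. A complex is \emph{overholonomic} if it lies in every $\Hs_r$. It is \emph{overholonomic after any base change} if its extension to $\V\otimes_{W(k)}W(l)$ is overholonomic for every perfect field $l\supseteq k$. We denote this last class by $\Hs_{\mathrm{oh}}$.
\end{definition}

In \cite[\S2.2]{Liu26b} the condition $\Hs_r$ is subdivided according to a bound on $\delta_{P'}$. We will not need the subdivision.

\begin{definition}
A \emph{stable class} $\Cs$ consists of a thick subcategory of $\LD(\Pf)$ for every space $\Pf$, such that membership is Zariski local and is preserved by $f_+$ for projective $f$.
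\end{definition}

\begin{lemma}\label{lem:stable}
The classes $\Hs_r$, $\Hs_r^\vee$ and $\Hs_{\mathrm{oh}}$ are stable.
\end{lemma}
\begin{proof}
The class $\Hs_{-1}$ is stable by (D1) and (D3). If $\Hs_r$ is stable, so is $\Hs_r^\vee$ by (D3). Then $\Hs_{r+1}$ is thick and local, because the functors $({}^\dag T)g^!$ are triangulated and commute with restriction. Let $f$ be projective, and let $f',g'$ be the base changes of $f,g$ along each other. By (D2) and (D4),
\[ ({}^\dag T)g^!f_+\simeq f'_+\,\RG_{f'^{-1}(P'-T)}\,g'^!. \]
On each connected component, the middle functor on the right is zero or is localization outside a divisor. So $f_+$ preserves $\Hs_{r+1}$. The case of $\Hs_{\mathrm{oh}}$ follows by (D4).
\end{proof}

\subsection{Log-extendable isocrystals}
Let $(\Xf=\Spf A,Z)$ be a chart. Give $R=A[1/p]$ the $\pi$-adic norm with unit ball $A$. We norm a finite projective $R$-module by embedding it as a direct summand in some $R^n$. Multiplication by $x_i$ is then an isometry, since $x_i$ is not a zero divisor modulo $\pi$. Put $\theta_i=x_i\partial_i$ for $i\le s$ and $\theta_i=\partial_i$ for $i>s$, and
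\[ \theta^{[\uj]}=x_1^{j_1}\cdots x_s^{j_s}\,\partial^{[\uj]}=\prod_{i\le s}\binom{\theta_i}{j_i}\prod_{i>s}\frac{\theta_i^{j_i}}{j_i!}. \]

\begin{definition}
A \emph{log connection} is an $R$-module with commuting $K$-linear actions of $\theta_1,\dots,\theta_d$ satisfying the Leibniz rule. A finite projective log connection $L$ is \emph{convergent} if for every $\rho>1$ there is $C$ with
\begin{equation}\label{eq:conv}
\|\theta^{[\uj]}e\|\le C\rho^{|\uj|}\|e\|\qquad\text{for all $\uj$ and all $e\in L$}.
\end{equation}
It is a \emph{nilpotent log isocrystal} if in addition there is $\nu\ge1$ with $\theta_i^\nu L\subseteq x_iL$ for all $i\le s$.
\end{definition}

For such an $L$ and $\ua\in\Zb^s$, the submodule $x^\ua L$ of $L[1/z]$ is a log connection, and
\begin{equation}\label{eq:res}
(\theta_i-a_i)^\nu\,x^\ua L\subseteq x_i\,x^\ua L\qquad(i\le s).
\end{equation}

\begin{para}\label{par:dagger}
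For a finite projective log connection $L$ and an integer $h\ge1$, let
\[ L_h=L\langle T\rangle/(z^hT-p),\qquad L^\dag=\varinjlim_h L_h. \]
Thus $L_h$ is the Banach module of sections of $L$ over $|z|\ge p^{-1/h}$, and $L[1/z]$ has dense image in it. We recall why $L$ is convergent if and only if the connection on $L^\dag$ is overconvergent.

Suppose that $L$ is convergent. For $i\le s$, the operator $\theta_i$ acts on the coefficient of $T^n$ as $\theta_i-hn$. A translate of an integer-valued polynomial by an integer is integer-valued, so \eqref{eq:conv} holds on $L_h$ with the same constants. As $z^{-h}=T/p$, we get
\begin{equation}\label{eq:overconv}
\|\partial^{[\uj]}e\|\le pC\,(\rho p^{1/h})^{|\uj|}\|e\|\qquad(e\in L_h),
\end{equation}
which gives overconvergence. Conversely, overconvergence gives \eqref{eq:conv} for a finite set of generators of $L$, in the norm of $L\otimes_AA\langle1/z\rangle$. That norm restricts to the norm of $L$, and the Leibniz rule extends the bound to all $e$.

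In particular, the dual $L^\vee$ of a nilpotent log isocrystal is again one. So is $L/x_iL$ on the chart $V(x_i)$, directly from the definition.
\end{para}

\begin{definition}
Let $(S,\Delta)$ be an snc pair. An overconvergent isocrystal on $(S-\Delta,S)$ is \emph{log-extendable} if $(S,\Delta)$ is covered by special fibers of charts on which its realization is $L^\dag$ for a nilpotent log isocrystal $L$.
\end{definition}

\begin{lemma}\label{lem:pullback}
Let $(S,\Delta)$ and $(S',\Delta')$ be snc pairs, and let $b:S'\to S$ map $S'-\Delta'$ into $S-\Delta$. If $E$ is log-extendable on $(S,\Delta)$, then $b^*E$ is log-extendable. More precisely, on every chart lifting an open part of $(S',\Delta')$, it is locally $L'^\dag$ for a nilpotent log isocrystal $L'$.
\end{lemma}
\begin{proof}
Work locally, with charts having coordinates $x_i$ and $y_j$, and with $E$ realized as $L^\dag$. For $i\le s$ the function $b^*x_i$ is invertible outside $\Delta'$, so it is a unit times $\prod_{j\le s'}y_j^{c_{ij}}$. A $p$-basis defines a formally \'etale map to affine space. Hence $b$ lifts to a $\V$-morphism of charts under which each such $x_i$ still becomes a unit times that monomial. The pullback $L'$ of $L$ is a log connection. Its residue along $y_j=0$ is $\sum_ic_{ij}\,b^*\mathrm{Res}_i$, a sum of commuting nilpotent maps. Finally $L'^\dag$ realizes $b^*E$, so $L'$ is convergent by \ref{par:dagger}.
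\end{proof}

\begin{definition}
Let $Y$ be locally closed in the special fiber $P$ of a space. An overconvergent isocrystal $E$ on $(Y,\ol Y)$ is \emph{potentially unipotent} if the following holds for every point $\eta\in Y$, with reduced closure $X$ in $P$. There are an snc pair $(X',Z')$ and an alteration $X'\to X$, mapping $X'-Z'$ into $Y$, such that the pullback of $E$ is log-extendable.
\end{definition}

This property survives restriction to an open subset of $P$ or to a closed subset of $Y$. By Theorem \ref{thm:dJ} and Lemma \ref{lem:pullback}, one can always take $X'$ closed in some $\Pb^n_X$. By the same two results, any pullback of a log-extendable isocrystal is potentially unipotent.

\subsection{The functor $\spe_+$}
On a chart $(\Sf,\Delta)$, an overconvergent isocrystal $E$ on $(S-\Delta,S)$ gives the $\D^\dag_\Sf({}^\dag\Delta)$-coherent module $\spe_*E$ of its sections (cf.\ \cite[\S4.4]{Ber96}). We regard it as a coherent object over $\wh\D^{(\bullet)}_\Sf(\Delta)$, and so as an object of $\LD(\Sf)$. We write $L({}^\dag\Delta)$ for $\spe_*L^\dag$.

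\begin{definition}
Let $Y\subseteq P$ be locally closed and let $E$ be an overconvergent isocrystal on $(Y,\ol Y)$. A complex $\M\in\LD(\Pf)$ \emph{represents} $E$ if
\begin{itemize}
\item $\M\simeq\RG_Y\M$, and
\item for every connected chart $(\Sf,\Delta)$ and every $u:\Sf\to\Pf$ with $u(S-\Delta)\subseteq Y$, the complex $({}^\dag\Delta)u^!\M$ is isomorphic to a shift of $\spe_*(u^*E)$.
\end{itemize}
\end{definition}

\begin{para}\label{par:sp}
The functor $\spe_+$ (\cite[\S\S3.3--3.4]{Liu26b}, following \cite{Car11}) is the extension of $\spe_*$ from charts to frames that commutes with pullbacks. In our terms, $\spe_{X\hookrightarrow\Pf,Z,+}(E)$ represents $E$. In particular, on a chart, $L({}^\dag Z)$ represents $L^\dag$. Nothing else about $\spe_+$ will be used. This property says nothing about finiteness over $\D^\dag_\Pf$: it holds for all overconvergent isocrystals, including those with Liouville exponents, which need not be overholonomic.

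Suppose that $\M$ represents $E$. Let $g:\Pf'\to\Pf$ be a morphism of spaces and let $Y'\subseteq g^{-1}(Y)$ be locally closed. By (D2), the complex $\RG_{Y'}g^!\M$ represents the pullback of $E$ to $(Y',\ol{Y'})$.
\end{para}

\section{A comparison theorem between Spencer complexes and isocrystals}
In this section, $(\Xf,Z)$ is a chart and $D=\bigoplus_\uj R\,\partial^{[\uj]}$ is the ring of differential operators of finite order on $R$.

\subsection{Spencer complexes}
For a log connection $F$, the formulas
\[ \vartheta_i(Q\otimes e)=Q\theta_i\otimes e-Q\otimes\theta_ie\qquad(1\le i\le d) \]
define commuting endomorphisms of the left $D$-module $D\otimes_RF$. Let $\Sp(F)$ be their Koszul complex, in degrees $-d,\dots,0$, and put
\[ \Sc(F)=\D^\dag_\Xf\otimes_D\Sp(F). \]
The ring $D$ is free as a right $R$-module. Also $\D^\dag_\Xf$ is flat over $D$, because the noetherian rings of operators of level $m$ have flat completions (\cite[\S3]{Ber96}, \cite[\S3]{Car21}). So $\Sp$ and $\Sc$ are exact in $F$. If $F$ is finite projective, then $\Sc(F)$ is visibly coherent.

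\begin{lemma}\label{lem:spencer}
Let $F$ be a finite projective log connection.
\begin{enumerate}[(i)]
\item $\Db\,\Sc(F)\simeq\Sc(z^{-1}F^\vee)$.
\item Let $i\le s$, let $\iota$ be the inclusion of the chart $V(x_i)$, and let $G=F/x_iF$. Write $\Sc'(G)$ for the complex attached to $G$ on $V(x_i)$. There is an exact triangle
\[ \Sc(x_iF)\to\Sc(F)\to\iota_+\mathrm{Cone}\bigl(\theta_i+1:\Sc'(G)\to\Sc'(G)\bigr)\to. \]
\item If $L$ is a nilpotent log isocrystal, then $\Sp(z^{-1}L)$ is a resolution of the $D$-module $L[1/z]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $\Hom_D(D\otimes_RF,D)=F^\vee\otimes_RD$, and the transpose of $\vartheta_i$ is
\[ \phi\otimes Q\mapsto\phi\otimes\theta_iQ+\theta_i\phi\otimes Q. \]
Pass to left modules by the anti-involution $\partial_i\mapsto-\partial_i$. It sends $\theta_i$ to $-\theta_i-1$ for $i\le s$, and to $-\theta_i$ for $i>s$. The transpose of $\vartheta_i$ thus becomes the operator $-\vartheta_i$ attached to $z^{-1}F^\vee$. Now use the self-duality of Koszul complexes.

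(ii) By exactness, the cone of the first map is $\Sc(G)$, formed on $\Xf$. Since $\theta_i=\partial_ix_i-1$ and $x_iG=0$,
\begin{equation}\label{eq:boundary}
\vartheta_i=-1\otimes(\theta_i+1)\quad\text{on }D\otimes_RG.
\end{equation}
The transfer bimodule of $\iota$ is $\D^\dag_\Xf/\D^\dag_\Xf x_i$. So the Koszul complex of the remaining $\vartheta_j$ on $\D^\dag_\Xf\otimes_RG$ is $\iota_+\Sc'(G)$.

(iii) Let $F=x^\ua L$ with $a_i\le-2$. By \eqref{eq:res}, $\theta_i+1$ is invertible on $F/x_iF$, so $\Sp(F/x_iF)$ is acyclic by \eqref{eq:boundary}. Passing to the union over $\ua$, we see that $\Sp(z^{-1}L)\to\Sp(L[1/z])$ is a quasi-isomorphism. Over $R[1/z]$ the $\theta_i$ form a basis of the vector fields. Hence the target is the usual Spencer resolution of $L[1/z]$: for the order filtration, its graded complex is the Koszul complex of the variables $\xi_i$ on $L[1/z][\xi_1,\dots,\xi_d]$.
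\end{proof}

\subsection{Trading poles for derivatives}
\begin{lemma}\label{lem:poly}
Let $n\ge0$ and $\nu\ge1$. There are integer-valued polynomials $q_0,\dots,q_n$ of degree at most $\nu n$ such that
\[ \sum_{j=0}^n\binom Tj\,q_j(T)=1\qquad\text{and}\qquad\prod_{c=j+1}^n(T-c)^\nu\ \text{ divides }q_j\text{ in }\Qb[T]. \]
\end{lemma}
\begin{proof}
The integer-valued polynomials $\ell_j=\binom Tj\binom{n-T}{n-j}$ have degree $n$, and $\ell_j(c)=\delta_{jc}$ for $c=0,\dots,n$. Put $S_j=\ell_0+\dots+\ell_j$, so that $S_{-1}=0$ and $S_n=1$. Define
\[ q_j=\binom{n-T}{n-j}\sum_{a+b=\nu-1}S_j^{\,a}S_{j-1}^{\,b}. \]
Then $\binom Tjq_j=S_j^\nu-S_{j-1}^\nu$, and these add up to $1$. Each term of $q_j$ is a product of $\nu$ integer-valued polynomials of degree at most $n$, each vanishing at $j+1,\dots,n$.
\end{proof}

\begin{proposition}\label{prop:poles}
Let $L$ be a nilpotent log isocrystal and let $\rho>1$. There is $C$ such that for all $n\ge0$ and $e\in L$ one can write
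\[ z^{-n-1}e=\sum_{\uj\in\{0,\dots,n\}^s}\partial^{[\uj]}(z^{-1}e_\uj),\qquad e_\uj\in L,\quad\|e_\uj\|\le C\rho^n\|e\|. \]
\end{proposition}
\begin{proof}
For $i\le s$ put $\tau_i=-\theta_i-1$. As operators on $L[1/z]$,
\[ \binom{\tau_i}{j}=(-1)^j\partial_i^{[j]}x_i^j,\qquad\tau_i\,z^{-n-1}=z^{-n-1}(n-\theta_i). \]
Substitute $\tau_i$ for $T$ in Lemma \ref{lem:poly}, multiply over $i\le s$, and apply the result to $z^{-n-1}e$. This gives
\[ z^{-n-1}e=\sum_\uj\partial^{[\uj]}\bigl(x^\uj z^{-n-1}v_\uj\bigr),\qquad v_\uj=(-1)^{|\uj|}\prod_{i\le s}q_{j_i}(n-\theta_i)\,e. \]
The polynomial $q_j(n-T)$ is divisible by $\prod_{c=0}^{n-j-1}(T-c)^\nu$. Applying \eqref{eq:res} repeatedly, we find that $v_\uj=\prod_ix_i^{n-j_i}\cdot e_\uj$ with $e_\uj\in L$. This yields the formula.

Multiplication by $x_i$ is an isometry, so $\|e_\uj\|=\|v_\uj\|$. Each $q_j(n-T)$ is integer-valued of degree at most $\nu n$. Hence $v_\uj$ is a $\Zb$-linear combination of elements $\theta^{[\underline c]}e$ with $|\underline c|\le s\nu n$. Now apply \eqref{eq:conv} with some $\rho_0>1$ such that $\rho_0^{s\nu}\le\rho$.
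\end{proof}

\subsection{The comparison theorem}
\begin{theorem}\label{thm:comparison}
For a nilpotent log isocrystal $L$, the complex $L({}^\dag Z)$ is coherent, and
\[ L({}^\dag Z)\simeq\Sc(z^{-1}L),\qquad\Db\bigl(L({}^\dag Z)\bigr)\simeq\Sc(L^\vee). \]
\end{theorem}
\begin{proof}
Put $N=L[1/z]$. By Lemma \ref{lem:spencer}(iii), $N$ is finitely presented over $D$ and $\Sc(z^{-1}L)\simeq\D^\dag_\Xf\otimes_DN$. By (D1) and Lemma \ref{lem:spencer}(i), it is enough to show that the natural map $\D^\dag_\Xf\otimes_DN\to\spe_*L^\dag$ is an isomorphism. Affine open subsets of $\Xf$ are charts too, so it suffices to prove that
\[ \varinjlim_mM_m\longrightarrow\varinjlim_hL_h,\qquad M_m=\wh D^{(m)}_\Qb\otimes_DN, \]
is bijective.

Here $\wh D^{(m)}_\Qb$ is the completion of $D$ for the norm $\|\sum a_\uj\partial^{[\uj]}\|_m=\max\|a_\uj\|\,\|\partial^{[\uj]}\|_m$, where $\|\partial^{[\uj]}\|_m=\prod_i\bigl|\lfloor j_i/p^m\rfloor!\bigr|^{-1}$. Thus
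\begin{equation}\label{eq:level}
p^{|\uj|/p^{m+1}-d}\le\|\partial^{[\uj]}\|_m\le p^{|\uj|/p^m}.
\end{equation}
Being a finite module over a noetherian Banach algebra, $M_m$ is a Banach module. So all the $M_m$ and all the $L_h$ are Banach spaces in which $N$ has dense image, and the transition maps are continuous. We construct continuous maps in both directions, compatible with the maps from $N$.

Fix $m$. Choose $\rho>1$ and $h$ with $\rho p^{1/h}\le p^{1/p^{m+1}}$. By \eqref{eq:overconv} and \eqref{eq:level}, the action of $D$ on $L_h$ extends to a continuous action of $\wh D^{(m)}_\Qb$. This gives a continuous map $M_m\to L_h$, and these maps induce the natural one above.

Fix $h$. Choose $\rho>1$ and $m$ with $(\rho p^{s/p^m})^h\le p$. The map $L\to M_m$, $e\mapsto1\otimes z^{-1}e$, is $R$-linear, hence bounded. Apply Proposition \ref{prop:poles} to $z^{-hn}e=z^{-hn-1}(ze)$. With \eqref{eq:level} it gives
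\[ \|1\otimes p^nz^{-hn}e\|\le C'p^{-n}(\rho p^{s/p^m})^{hn}\|e\|\le C'\|e\|\qquad(n\ge0,\ e\in L). \]
So $\sum e_nT^n\mapsto\sum1\otimes p^nz^{-hn}e_n$ is a continuous map $L\langle T\rangle\to M_m$. It kills $(z^hT-p)L[T]$, and by continuity it factors through $L_h$.

A composite $M_m\to L_h\to M_{m'}$ or $L_h\to M_m\to L_{h'}$ agrees with the transition map on the image of $N$, and therefore everywhere. So the two maps between the inductive limits are inverse to each other.
\end{proof}

For $s=0$ and $L=R$ we recover the familiar facts that, on a chart, $\Oc_\Xf$ is coherent and self-dual and is resolved by its Spencer complex over $\D^\dag_\Xf$.

\section{Descent along alterations}
In this section, we show that a stable class which contains the complexes $L({}^\dag Z)$ contains all potentially unipotent isocrystals.

\subsection{Alterations of the ambient space}
\begin{proposition}\label{prop:split}
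Let $\Pf$ be a connected affine space with a $p$-basis, and let $f:\Qf=\wh\Pb^n_\Pf\to\Pf$ be the projection. Let $W\subseteq Q$ be a regular integral closed subscheme which is an alteration of $P$. Then every $\M\in\LD(\Pf)$ is a direct summand of $f_+\RG_Wf^!\M$.
\end{proposition}
\begin{proof}
Put $\B=\RG_Wf^!\Oc_\Pf$. By (D2) and (D4) we have $f_+\RG_Wf^!\M\simeq f_+\B\otimes\M$. So it suffices to split $\Oc_\Pf$ off $f_+\B$.

Locally on $\Qf$, the scheme $W$ lifts to a closed chart $\iota:\Wf\to\Qf$. We have $\delta_W=\delta_P$, since the degree $[\kappa:\kappa^p]$ of a field $\kappa$ is unchanged by finite extensions. Thus $\iota^!f^!\Oc_\Pf=\Oc_\Wf$. It follows that $\B$ is coherent, and that both $\B$ and $\Db\B$ are locally isomorphic to $\iota_+\Oc_\Wf$.

(i) \emph{There is a splitting over a dense open subset.} Over a small enough nonempty open subset $\Uf=\Spf A$ of $\Pf$, a single lift $\Wf=\Spf B$ covers all of $W$, and $B$ is finite free over $A$. Both rings are domains of characteristic zero, so the discriminant is nonzero. After shrinking $\Uf$, it is a power of $\pi$ times a unit. Then $B_K$ is \'etale over $A_K$, whether or not $W\to P$ is separable.

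Over $\Uf$ we have $f_+\B=a_+\Oc_\Wf$ with $a=f\iota$. As $a$ is finite, its transfer module is $B\otimes_A\D^\dag_\Uf$. By the Spencer resolution of $\Oc_\Wf$, the complex of right modules corresponding to $a_+\Oc_\Wf$ is the de Rham complex
\[ \Omega^\bullet_B\otimes_A\D^\dag_\Uf\,[\delta_P]=\Omega^\bullet_A\otimes_A\bigl(B_K\otimes_{A_K}\D^\dag_\Uf\bigr)[\delta_P]. \]
The trace makes the connection $A_K$ a direct summand of the connection $B_K$. The resulting summand $\Omega^\bullet_A\otimes_A\D^\dag_\Uf[\delta_P]$ corresponds to $\Oc_\Uf$.

(ii) \emph{On a connected chart, the horizontal functions form a constant sheaf.} Let $\Spf B'\subseteq\Spf B$ be nonempty affine open subsets, and let $g\in B'$ be horizontal. We must show that $g\in B$. The reduction $\bar g$ is killed by all $\partial^{[\uj]}$ with $\uj\ne0$, so it is a $p^i$-th power for every $i$. If it is nonzero, it has order zero along every prime divisor. By normality, all the roots $\bar g^{1/p^i}$ lie in $B/\pi B$. Choose lifts $g_i\in B$ of these roots. Then $\tilde g=\lim g_i^{p^i}$ is a horizontal element of $B$ lifting $\bar g$. Repeat with $(g-\tilde g)/\pi$, and pass to the limit.

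(iii) \emph{The splitting extends to $\Pf$.} Let $\B'$ be $\B$ or $\Db\B$, and put $\mathcal K=\RHom_{\D^\dag_\Qf}(\B',f^!\Oc_\Pf)$. By (D3) for $\iota$, this complex is locally $\iota_*\RHom_{\D^\dag_\Wf}(\Oc_\Wf,\Oc_\Wf)$. So it has no cohomology in negative degrees, and by (ii) the sheaf $\mathcal H^0\mathcal K$ is locally constant on $W$. It is constant because $W$ is irreducible. By (D3) for $f$, for every open $\Uf\subseteq\Pf$,
\[ \Hom(f_+\B'|_\Uf,\Oc_\Uf)=\Gamma(W\cap f^{-1}U,\mathcal H^0\mathcal K). \]
Hence, for $\Uf$ nonempty, every map $f_+\B'|_\Uf\to\Oc_\Uf$ extends to $\Pf$. Dualizing the case $\B'=\Db\B$, we see that every map $\Oc_\Uf\to f_+\B|_\Uf$ extends as well. Extend the two maps found in (i). Their composite $\Oc_\Pf\to f_+\B\to\Oc_\Pf$ is multiplication by a function which equals $1$ on $\Uf$. It is therefore the identity.
\end{proof}

\begin{lemma}\label{lem:ambient}
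Let $\Pf$ be a connected space and let $X\subseteq P$ be an integral closed subscheme with generic point $\eta$. Let $X'\subseteq\Pb^n_X$ be an alteration of $X$, and let $Z'\subsetneq X'$ be closed. There are an alteration $W_0\subseteq\Pb^n_P$ of $P$ and a dense open subset $Y_0\subseteq X$ such that every point of $W_0$ above $Y_0$ lies in $X'-Z'$.
\end{lemma}
\begin{proof}
The generic point $\eta'$ of $X'$ is a closed point of one of the standard affine spaces $\mathbb A^n_{\kappa(\eta)}\subseteq\Pb^n_{\kappa(\eta)}$. Its ideal has generators $g_1,\dots,g_n$, where $g_i\in\kappa(\eta)[y_1,\dots,y_i]$ is monic in $y_i$. Lift them to polynomials of the same shape over a neighborhood $U$ of $\eta$ in $P$. They define a scheme $H$ which is finite and free over $U$, hence closed in $\Pb^n_U$. Its only point above $\eta$ is $\eta'$.

Let $W_0$ be the reduced closure in $\Pb^n_P$ of an irreducible component of $H$. It dominates $P$ by flatness, so it is an alteration. The image of $W_0-(X'-Z')$ in $P$ is constructible and does not contain $\eta$. It therefore misses a dense open subset of $X$.
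\end{proof}

\subsection{Devissage in log-extendable isocrystals}
\begin{theorem}\label{thm:descent}
Let $\Cs$ be a stable class which contains $L({}^\dag Z)$ for every nilpotent log isocrystal $L$ on every chart $(\Xf,Z)$. Then $\Cs$ contains every complex that represents a potentially unipotent isocrystal.
\end{theorem}
\begin{proof}
Let $\M\in\LD(\Pf)$ represent a potentially unipotent $E$ on $(Y,\ol Y)$. We may assume that $\Pf$ is connected and affine with a $p$-basis, and that $Y\neq\emptyset$. It suffices to find a nonempty open $Y_0\subseteq Y$ with $\RG_{Y_0}\M\in\Cs$. Indeed, $\RG_{Y-Y_0}\M$ represents the restriction of $E$, so we can then conclude by noetherian induction and the triangle in (D2).

Let $X$ be the closure of a generic point of $Y$. Choose $(X',Z')$ as in the definition of potential unipotence, with $X'\subseteq\Pb^n_X$. Take $W_0$ and $Y_0$ from Lemma \ref{lem:ambient}, and shrink $Y_0$ so that it is an open subset of $Y$. Blow up $W_0$ along the preimage of $X-Y_0$ and, if $X\ne P$, along the preimage of $X$. Then apply Theorem \ref{thm:dJ} to the union of the resulting Cartier divisors. We obtain an snc pair $(W,\Delta)$ and an alteration $a:W\to W_0\to P$ such that each of $a^{-1}(X)$ and $a^{-1}(X-Y_0)$ is either $W$ or a union of components $\Delta_i$ of $\Delta$. Hence $a^{-1}(Y_0)$ is a union of strata
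\[ S_I^\circ=S_I-\bigcup_{i\notin I}\Delta_i,\qquad S_I=\bigcap_{i\in I}\Delta_i,\quad S_\emptyset=W. \]

Embed $W$ in the special fiber of a projective space $f:\Qf\to\Pf$. By Proposition \ref{prop:split} and (D2), $\RG_{Y_0}\M$ is a direct summand of $f_+\RG_{a^{-1}(Y_0)}f^!\M$. By the triangle in (D2), it remains to show that $\RG_{S_I^\circ}f^!\M\in\Cs$ for each stratum $S_I^\circ\subseteq a^{-1}(Y_0)$.

This is local on $\Qf$. By \ref{par:lift} we may assume that the snc pair $(S_I,\Delta')$, where $\Delta'=S_I-S_I^\circ$, lifts to a connected closed chart $\iota:\Sf\to\Qf$. Put $u=f\iota$. Since $\M$ represents $E$, the complex
\[ \RG_{S_I^\circ}f^!\M\simeq\iota_+({}^\dag\Delta')u^!\M \]
is a shift of $\iota_+\spe_*(u^*E)$. The map $S_I\to W_0\subseteq\Pb^n_P$ sends the dense open subset $S_I^\circ$ into $X'-Z'$. As $S_I$ is reduced, it factors through $X'$. So $u^*E$ is a pullback of a log-extendable isocrystal on $(X',Z')$. By Lemma \ref{lem:pullback}, $\spe_*(u^*E)$ is locally of the form $L({}^\dag\Delta')$. It therefore lies in $\Cs$, and so does its image under $\iota_+$.
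\end{proof}

\section{Application to overconvergent $F$-isocrystals}
\subsection{Overholonomicity of log-extendable isocrystals}
\begin{theorem}\label{thm:log}
For every nilpotent log isocrystal $L$ on a chart $(\Xf,Z)$, the complex $L({}^\dag Z)$ is overholonomic after any base change.
\end{theorem}
\begin{proof}
Extension of $\V$ takes $L({}^\dag Z)\simeq\Sc(z^{-1}L)$ to a complex of the same kind. So it suffices to prove, by induction on $r$, that $\Hs_r$ contains $L({}^\dag Z)$ for all charts and all $L$. The case $r=-1$ is Theorem \ref{thm:comparison}. Assume the assertion for $r$.

We claim that $\Sc(x^\ua L)\in\Hs_r$ for all $L$ and all $\ua\in\Zb^s$. For $\ua=(-1,\dots,-1)$ this is the assumption, by Theorem \ref{thm:comparison}. In particular the claim holds when $s=0$. On the chart $V(x_i)$, the log connection $G=x^\ua L/x_ix^\ua L$ is isomorphic to $x^{\ua'}(L/x_iL)$, where $\ua'$ omits $a_i$. By induction on $s$, the third term of the triangle in Lemma \ref{lem:spencer}(ii) lies in $\Hs_r$. So changing $a_i$ by one does not affect membership in $\Hs_r$, and the claim follows.

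In particular $\Db(L({}^\dag Z))\simeq\Sc(L^\vee)$ lies in $\Hs_r$. Thus the stable class $\Hs_r^\vee$ satisfies the hypothesis of Theorem \ref{thm:descent}. Let $g:\Pf'\to\Xf$ be smooth and let $T$ be a divisor of $P'$. By \ref{par:sp}, the complex $({}^\dag T)g^!L({}^\dag Z)$ represents the pullback of $L^\dag$ to $g^{-1}(X-Z)-T$, which is potentially unipotent. Hence this complex lies in $\Hs_r^\vee$. This says that $L({}^\dag Z)\in\Hs_{r+1}$.
\end{proof}

\subsection{Frobenius structures}
The Frobenius structure enters only through semistable reduction, which we use in the following form.

\begin{theorem}[{Kedlaya \cite{Ked11}, see \cite[Theorem 2.1.3]{CT12}; Liu \cite[Theorem 7.4.7]{Liu26a}}]\label{thm:ssr}
Let $X$ be integral, separated and of finite type over $k$ (resp.\ over $k[[t]]$). Let $U\subseteq X$ be a dense open subset which is smooth over $k$ (resp.\ over $k((t))$), and let $E$ be an overconvergent $F$-isocrystal on $(U,X)/K$. There are an snc pair $(X',Z')$ and an alteration $X'\to X$, mapping $X'-Z'$ into $U$, such that the pullback of $E$ is log-extendable.
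\end{theorem}

\begin{theorem}\label{thm:main}
Let $\Pf$ be a formal scheme of finite type over $\V[[t]]$ which locally has finite $p$-bases over $\V$. Let $X,Z\subseteq P$ be closed, put $Y=X-Z$, and let $E$ be an overconvergent isocrystal on $(Y,X)/K$ admitting a Frobenius structure. Then every complex that represents $E$ is overholonomic after any base change. In particular, when $Y$ locally has finite $p$-bases over $k$, so is $\spe_{X\hookrightarrow\Pf,Z,+}(E)$.
\end{theorem}
\begin{proof}
The assertion is local, so we may assume that $\Pf$ is affine. By Lemma \ref{lem:stable} and Theorem \ref{thm:log}, we can apply Theorem \ref{thm:descent} to $\Hs_{\mathrm{oh}}$. It remains to see that $E$ is potentially unipotent. Let $X_1$ be the reduced closure of a point of $Y$.

If $t=0$ on $X_1$, then $X_1\cap Y$ has a dense open subset which is smooth over the perfect field $k$, and Theorem \ref{thm:ssr} applies. Otherwise, use Theorem \ref{thm:dJ} to replace $X_1$ by an alteration which is generically smooth over a finite extension $k'[[t']]$ of $k[[t]]$. Let $K'/K$ be the unramified extension with residue field $k'$. On a $k'$-scheme, $F$-isocrystals over $K$ and over $K'$ are the same thing. So Theorem \ref{thm:ssr} applies over $k'[[t']]$.

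The last assertion follows from \ref{par:sp}.
\end{proof}

\begin{remark}
In \cite{Liu26b}, sections 4 and 5 enter the construction of the six operations only through Theorem 6.1.2 there, which we have just proved. That theorem places the image of $\spe_+$ in the category $D^b_{\mathrm{oh},F}$. Combined with the devissage in isocrystals of \cite[\S3.5]{Liu26b}, it also gives stability under tensor products. These deductions (\cite[Theorem 6.1.3 and \S6.2]{Liu26b}) apply unchanged, and we do not repeat them.
\end{remark}

\end{document}
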